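\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\classP}{\mathrm{P}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{On the Approximability of Center Clustering\\ with Size Constraints in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $r$-gather problem, we must split a set of points into clusters of at least $r$ points each and give every cluster a center from the input, so that the largest distance from a point to its center is minimized. The problem has a $2$-approximation in every metric space. In the Euclidean plane, it was known to be $\NP$-hard to approximate within $\sqrt{13}/2\approx 1.80$.

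We close this gap: for every fixed $r\ge 4$ and $\eps>0$, a $(2-\eps)$-approximation in the plane would imply $\classP=\NP$. When $r$ is a multiple of $4$, this remains true even if the algorithm may use any cluster of more than $15r/16$ points. Our construction also applies to upper bounds on the cluster size. With a constant uniform capacity, planar $k$-center is hard to approximate within $2-\eps$, and planar $k$-supplier within $3-\eps$. In particular, the known $(1+\sqrt3)$-approximation for Euclidean $k$-supplier cannot be extended to capacities unless $\classP=\NP$.
\end{abstract}

\section{Introduction}

An instance of the \emph{$r$-gather problem} consists of a finite set $P$ in a metric space and an integer $r$. A solution is a set $C\subseteq P$ of \emph{centers} and an assignment of every point of $P$ to a center, such that each center receives at least $r$ points. The points assigned to one center form its \emph{cluster}. We wish to minimize the \emph{radius} of the solution, which is the largest distance between a point and its center. The number of centers is not bounded. The problem is also called \emph{lower-bounded center} clustering. Aggarwal et al.~\cite{APF10} introduced it as a model of data anonymization, and it has more recently been studied in parallel and dynamic settings~\cite{EMMZ21}.

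General metrics are well understood. Aggarwal et al.\ gave a $2$-approximation based on network flow and showed that no better factor is possible unless $\classP=\NP$; see also Armon~\cite{Armon11}. Their hard instances do not come with a Euclidean embedding, so the lower bound says nothing about geometric inputs.

Euclidean distances can make a bottleneck problem easier. The \emph{$k$-supplier} problem, in which $k$ centers are chosen from a given set of suppliers, has approximation threshold $3$ in general metrics~\cite{HS86}. Nagarajan, Schieber and Shachnai~\cite{NSS20} gave a $(1+\sqrt3)$-approximation in Euclidean space of any dimension, and the same factor is attainable with outliers~\cite{ASW21,LNW21} or priorities~\cite{LNW21}. The planar lower bounds for the classical problems also stop short of the general ones. Feder and Greene~\cite{FG88} proved hardness within $\sqrt7$ for $k$-supplier and within $1.822$ for $k$-center. When the centers must be input points, Mentzer~\cite{Mentzer88} obtained $1.93$ for $k$-center.

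For planar $r$-gather, Ene, Har-Peled and Raichel~\cite{EHR13} proved that it is $\NP$-hard to beat $\sqrt{13}/2$, using instances with $r=4$. To our knowledge, no larger bound was known. Zeng et al.~\cite{ZTJ17} considered two relatives of the problem, in which a cluster is measured by its largest pairwise distance or by its smallest enclosing disk. For the first of these they reach the factor $2$. The objectives differ from ours by up to a factor of two, so such a gap does not transfer.

The opposite size constraint gives the \emph{capacitated} problems. Here we are given $k$ and a capacity $L$, and we may open at most $k$ centers, each of which receives at most $L$ points. Khuller and Sussmann~\cite{KS00} gave a $6$-approximation for capacitated $k$-center in general metrics. In the plane, the best lower bounds that we know of are those inherited from the uncapacitated problems.

\subsection{Our Contribution}

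Our main result determines the approximability of planar $r$-gather for all $r\geq 4$.

\begin{theorem}\label{thm:main}
For every fixed $r\ge 4$ and $\eps>0$, the $r$-gather problem in $\Reals^2$ has no polynomial-time $(2-\eps)$-approximation unless $\classP=\NP$.
\end{theorem}

We reduce from planar satisfiability. As in~\cite{FG88,EHR13}, truth values travel along chains of points, which we call wires, and as in~\cite{EHR13} the positions on a wire carry different numbers of points. The difficulty lies at the places where wires meet, since an enlarged cluster may draw points from two wires at once. We space the positions one radius apart, so that a cluster occupies three of them. A center beyond the first position of a wire then cannot reach any other wire. However, such a wire can be clustered in three ways, and the third would carry a false signal. We remove it by reflecting the pattern of multiplicities at one position. After this, soundness comes down to counting points.

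The bound extends to higher dimensions by placing the instance in a two-dimensional subspace. Together with the algorithm of~\cite{APF10}, this gives the following.

\begin{corollary}
Unless $\classP=\NP$, the best polynomial-time approximation factor for $r$-gather in $\Reals^d$ is exactly $2$, for all $d\ge2$ and $r\ge4$.
\end{corollary}

The counting never involves more than four clusters at a time, so it tolerates clusters that are somewhat too small. Below, $\OPT$ is the optimal radius for clusters of size at least $r$.

\begin{theorem}\label{thm:slack}
Fix $\eps>0$ and a positive multiple $r$ of $4$. Unless $\classP=\NP$, no polynomial-time algorithm finds, for every planar instance, a clustering of radius at most $(2-\eps)\OPT$ in which each cluster has more than $15r/16$ points.
\end{theorem}

The fraction $15/16$ cannot be replaced by an arbitrarily small constant, as we observe in Section~\ref{sec:algo}.

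Our second contribution concerns capacities.

\begin{theorem}\label{thm:cap}
Fix $\eps>0$ and a capacity $L$. In $\Reals^2$, it is $\NP$-hard to approximate
\begin{enumerate}
\item[(a)] capacitated $k$-center with centers among the input points within $2-\eps$, if $L\ge5$;
\item[(b)] capacitated $k$-center with arbitrary centers within $2-\eps$, if $L\ge3$;
\item[(c)] capacitated $k$-supplier within $3-\eps$, if $L\ge3$.
\end{enumerate}
This holds even for instances with exactly $kL$ points, and regardless of whether several centers may share a location.
\end{theorem}

Here we reduce from planar three-dimensional matching. With exactly $kL$ points every cluster is full, and the inequalities of the first reduction turn into congruences modulo $L$.

All our instances consist of distinct points with rational coordinates. The proofs of two lemmas are deferred to Appendix~\ref{app}.

\section{No $(2-\eps)$-approximation for $r$-gather}\label{sec:gather}

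This section proves Theorems~\ref{thm:main} and~\ref{thm:slack}. We may assume $\eps<1$. We start from the following restriction of planar satisfiability~\cite{Lic82}.

\begin{theorem}[Dahlhaus et al.~\cite{DJPSY94}]\label{thm:sat}
Satisfiability is $\NP$-complete for CNF formulas with a planar variable--clause incidence graph in which each clause has two or three literals and each variable occurs in exactly three clauses, twice with one sign and once with the other.
\end{theorem}

By negating variables, we may assume that the two occurrences of equal sign are the positive ones.

We turn the formula into a planar graph and draw each edge as a wire. Every clustering of small radius will orient the wires: each wire leaves a few points unused at exactly one of its ends. Each vertex of the graph has too few points for a cluster of its own, so it depends on what the wires leave to it. This is an orientation problem with lower bounds on the incoming weight, similar to the constraint graphs of Hearn and Demaine~\cite{HD05}.

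\subsection{The construction}

\paragraph{The layout.}
Let $G$ be a planar graph of maximum degree $3$ without isolated vertices, and let $G^*$ be a subdivision of $G$. We call the vertices of $G^*$ \emph{sites} and the original vertices \emph{junctions}. The path of new sites on an edge of $G$ is a \emph{wire}. Its first and last sites are its \emph{end sites}, and the others are \emph{inner}. The \emph{star} of a junction consists of the junction and the adjacent end sites. Two sites are \emph{near} if they are equal, adjacent, or in a common star.

The next lemma contains all the geometry that the reductions need.

\begin{lemma}\label{lem:layout}
Fix $\eps\in(0,1)$ and an integer $W$. Given $G$ and a residue modulo $6$ for each edge, we can compute in polynomial time a subdivision $G^*$ with the following properties. The number of sites on each wire is at least $20$ and has the prescribed residue. Given a size in $\{1,\dots,W\}$ for each site $s$, we can compute in polynomial time disjoint sets $P_s\subset\mathbb{Q}^2$ of these sizes, and distinct points $f_{ss'}\in\mathbb{Q}^2$ for the edges $ss'$ of $G^*$, such that
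\begin{enumerate}
\item[(i)] for each edge $ss'$, all points of $P_s\cup P_{s'}$ are within distance $1/2$ of $f_{ss'}$, and hence within distance $1$ of each other;
\item[(ii)] if $s$ and $s'$ are not near, then all distances between $P_s$ and $P_{s'}$ exceed $2-\eps$.
\end{enumerate}
\end{lemma}

We will give each site $s$ an integer \emph{weight} $w(s)\geq1$ and place $\mu\, w(s)$ points there. The multiplier $\mu\ge 1$ is a fixed integer, which is needed only for Theorem~\ref{thm:slack}. Let $P=\bigcup_s P_s$. Call a clustering of $P$, with centers in $P$, \emph{admissible} if its radius is at most $2-\eps$ and each cluster has more than $(r-\frac14)\mu$ points. For $\mu=1$, the size condition just says that each cluster has at least $r$ points.

\begin{observation}\label{obs}
In an admissible clustering, a cluster centered at a site $s$ contains only points from sites near $s$. For $1\le j\le4$, a set of sites of total weight at most $jr-1$ cannot contain $j$ clusters.
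\end{observation}

The first statement is Lemma~\ref{lem:layout}(ii). For the second, $j$ clusters have more than $j(r-\frac14)\mu\ge(jr-1)\mu$ points.

\paragraph{The wires.}
We use two kinds of wires, whose $m$ sites are numbered by consecutive integers.
\begin{itemize}
\item A \emph{single wire} has an integer parameter $a$ with $1\le a\le r-3$. It has $m\equiv1\pmod 3$ sites, numbered $-6,\dots,m-7$.
\item A \emph{double wire} has parameter $a=1$. It has $m\equiv2\pmod3$ sites, numbered $-5,\dots,m-6$.
\end{itemize}
In both cases, site $i$ has weight
\[
w(i)=\begin{cases}
a & \text{if } |i|\equiv0\pmod3,\\
1 & \text{if } |i|\equiv1\pmod3,\\
r-a-1 & \text{if } |i|\equiv2\pmod3.
\end{cases}
\]
The \emph{window} of an inner site $p$ is $\{p-1,p,p+1\}$. These are exactly the sites near $p$. If $p\ne0$, then $|p-1|$, $|p|$ and $|p+1|$ are three consecutive integers, so the window has weight $r$. The window of $0$ has weight $a+2\le r-1$.

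For $c\in\{1,2\}$, the windows of the inner sites $p\equiv c\pmod3$ are disjoint, and we call them a \emph{tiling} of the wire. A tiling covers the whole wire except for a \emph{surplus} at one end. If $\beta$ denotes the last site, the surplus is as follows.
\begin{center}
\begin{tabular}{lccc}
 & $c=1$ & $c=2$ & weight of the surplus\\ \hline
single wire & $\{\beta\}$ & $\{-6\}$ & $a$\\
double wire & $\{-5,-4\}$ & $\{\beta-1,\beta\}$ & $r-1$
\end{tabular}
\end{center}
A tiled wire \emph{points to} the junction next to its surplus. The two tilings of a wire point to its two different junctions.

\begin{lemma}\label{lem:wire}
In an admissible clustering, each wire has a residue $c\in\{1,2\}$ such that its inner sites $p\equiv c\pmod3$ contain exactly one center each and its other inner sites contain none.
\end{lemma}

Thus an admissible clustering selects a tiling of every wire.

\paragraph{Variables and clauses.}
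Let $\varphi$ be a formula as in Theorem~\ref{thm:sat}. We obtain $G$ from its incidence graph as follows. For each variable $x$, rename its vertex $x^+$, and subdivide the edge of its negative occurrence by a new vertex $x^-$. So $x^+$ is adjacent to $x^-$ and to the two clauses containing $x$, and $x^-$ is adjacent to $x^+$ and to the clause containing $\neg x$. The graph $G$ is planar and has maximum degree $3$.

Each edge $x^+x^-$ becomes a double wire. Every other edge becomes a single wire with $a=1$, which is allowed since $r\ge4$. The junctions get the weights
\[
w(x^+)=r-2,\qquad w(x^-)=r-1,\qquad w(K)=r-1\quad\text{for each clause }K.
\]
Lemma~\ref{lem:layout} now produces the point set $P$.

\subsection{The reduction}

\paragraph{Completeness.}
Suppose that $\varphi$ has a satisfying assignment. We show that $P$ has a clustering of radius at most $1$ with at least $r\mu$ points in each cluster.

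For each variable $x$, call $x^+$ \emph{true} and $x^-$ \emph{false} if $x$ is true, and the other way around otherwise. Tile the double wire so that it points to the true junction. Let the single wires at the true junction point to their clauses, and let those at the false junction point to that junction. Each window of these tilings becomes a cluster, centered at a point of its middle site.

Each junction forms one more cluster, together with the surpluses next to it.
\begin{itemize}
\item A false junction $x^+$ has total weight $(r-2)+2=r$, and a false junction $x^-$ has total weight $(r-1)+1=r$. We center the cluster at the junction.
\item A clause contains a true literal, so at least one wire points to it. Its total weight is at least $r$, and we again center the cluster at the junction.
\item A true junction receives only the surplus of its double wire. The cluster consists of three consecutive sites, of total weight at least $(r-2)+(r-1)\ge r$. We center it at the middle one.
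\end{itemize}
Every point is assigned to a center at its own site or at an adjacent one. By Lemma~\ref{lem:layout}(i), the radius is at most $1$.

\paragraph{Soundness.}
Consider an admissible clustering and the tilings given by Lemma~\ref{lem:wire}. For a junction $v$, let $\sigma(v)$ be the total weight of the surpluses next to $v$.

\begin{lemma}\label{lem:junction}
Every junction $v$ satisfies $w(v)+\sigma(v)\ge r$.
\end{lemma}

\begin{proof}
Let $j\le3$ be the degree of $v$. On each wire at $v$, take the window of the tiling that is closest to $v$. Let $S$ consist of these $j$ windows, the surpluses next to $v$, and $v$ itself. Then $S$ has weight $jr+\sigma(v)+w(v)$, and it contains the first three sites of each wire at $v$.

Each of the $j$ windows contains the cluster centered at its middle site. Moreover, a point of $P_v$ is assigned to a center $z$ in the star of $v$. This center is not at an inner site, so it differs from the previous $j$ centers. Every site near the site of $z$ is either $v$ or among the first two sites of a wire at $v$. Hence the cluster of $z$ also lies in $S$. So $S$ contains $j+1\le4$ clusters, and by Observation~\ref{obs} its weight is at least $(j+1)r$.
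\end{proof}

Set $x$ to true if and only if its double wire points to $x^+$. Let $K$ be a clause. Since $w(K)=r-1$, Lemma~\ref{lem:junction} shows that some wire points to $K$. Let $v\in\{x^+,x^-\}$ be the other junction of this wire.

We claim that the double wire of $x$ points to $v$. Suppose not. If $v=x^+$, then only its other single wire can point to it, so $w(v)+\sigma(v)\le(r-2)+1$. If $v=x^-$, then no wire points to it, so $w(v)+\sigma(v)=r-1$. Both cases contradict Lemma~\ref{lem:junction}. The literal represented by $v$ is therefore true, and $K$ is satisfied.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:slack}]
For Theorem~\ref{thm:main}, take $\mu=1$. If $\varphi$ is satisfiable, then $\OPT\le1$, so a $(2-\eps)$-approximation returns an admissible clustering. If $\varphi$ is unsatisfiable, then no admissible clustering exists. The approximation algorithm would thus decide satisfiability.

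For Theorem~\ref{thm:slack}, let the required cluster size be $4\mu$, and build the instance with base parameter $4$ and multiplier $\mu$. Completeness gives radius at most $1$ with clusters of at least $4\mu$ points. A clustering of radius at most $2-\eps$ is admissible as soon as its clusters have more than $\frac{15}{4}\mu=\frac{15}{16}\cdot4\mu$ points, so the same argument applies.
\end{proof}

\section{Inapproximability with Capacities}\label{sec:cap}

We now prove Theorem~\ref{thm:cap}, using the following problem.

\begin{theorem}[Dyer and Frieze~\cite{DF86}]
Let $X,Y,Z$ be disjoint sets of size $n$, and let $T\subseteq X\times Y\times Z$. It is $\NP$-complete to decide whether some $n$ triples of $T$ cover all elements, even if the element--triple incidence graph is planar and each element lies in two or three triples.
\end{theorem}

\subsection{The construction}

Let $G$ be the incidence graph. We choose positive integers $a_X,a_Y,a_Z$ with sum $L$, namely $(1,2,L-3)$ for part~(a) and $(1,1,L-2)$ for parts~(b) and~(c). Each element, and each wire at that element, gets the parameter $a\in\{a_X,a_Y,a_Z\}$ of the element's class. The junction of an element has weight $L-a$, and the junction of a triple has weight $2L$.

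In part~(a), we use the single wires of Section~\ref{sec:gather} with $r=L$. This is allowed because $L\geq5$ gives $a\le L-3$ for all three classes.

In parts~(b) and~(c), a wire has an odd number of sites, with weights $a,L-a,a,\dots,L-a,a$. A \emph{tiling} of such a wire is a set of disjoint pairs of adjacent sites that covers all inner sites. There are exactly two tilings. Each leaves one end site as its surplus, and each pair has weight $L$.

In all three parts, a wire has two tilings, the tiles have weight $L$, and the surplus is one end site of weight $a$. The three wires at a triple therefore have total weight divisible by $L$, and the element junctions have total weight $2nL$.

We apply Lemma~\ref{lem:layout} with $|P_s|=w(s)$ and set $k=|P|/L$, which is an integer. In part~(c), the suppliers are the points $f_{ss'}$. Since $|P|=kL$, every feasible solution has $k$ clusters of exactly $L$ points.

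\subsection{The reduction}

\paragraph{Completeness.}
Let $M\subseteq T$ be a set of $n$ triples that covers all elements. Tile the wires of a triple in $M$ so that they point to its elements, and tile all other wires so that they point to their triples. Each tile is a cluster. The remaining points are clustered as follows.
\begin{itemize}
\item An element receives exactly one surplus, and the two sites form a cluster of $L$ points.
\item A triple in $M$ receives no surplus, and we split its $2L$ points into two clusters.
\item A triple outside $M$ receives three surpluses. We complete each of them with $L-a$ points of the junction. This uses exactly $3L-L=2L$ points.
\end{itemize}
In part~(a), we center each tile at its middle site and every other cluster at one of its own points in the junction. The radius is at most $1$. In parts~(b) and~(c), each cluster lies in $P_s\cup P_{s'}$ for an edge $ss'$ of $G^*$, and these edges can be chosen distinct. The centers $f_{ss'}$ give radius at most $1/2$.

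\paragraph{Soundness.}
Consider a solution of radius at most $2-\eps$ in part~(a), at most $1-\eps/2$ in part~(b), or at most $3/2-\eps$ in part~(c). We allow several centers at the same location.

\begin{lemma}\label{lem:mod}
The wires have tilings such that $w(v)+\sigma(v)\equiv0\pmod L$ for every junction $v$.
\end{lemma}

\begin{proof}
It suffices to find tilings in which each tile is a cluster and every other cluster lies within one star.

In part~(a), the clustering is admissible with $r=L$ and $\mu=1$. Lemma~\ref{lem:wire} gives the tilings; its proof does not use that centers are at distinct locations. A cluster centered at an inner site has $L$ points and lies in a window of weight $L$, so it is the whole window. These clusters use up all inner sites. Every other cluster is centered in a star and contains no inner site, so it lies in that star.

In parts~(b) and~(c), we first show that the sites met by a cluster are pairwise near. In part~(b), this holds because the cluster has diameter at most $2-\eps$. In part~(c), a point assigned to $f_{ss'}$ is within distance $(3/2-\eps)+1/2=2-\eps$ of the points in $P_s\cup P_{s'}$. Its site is therefore near both $s$ and $s'$. If $ss'$ lies on a wire, the only such sites are $s$ and $s'$. Otherwise one of $s,s'$ is a junction, and all such sites lie in its star.

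Now suppose that a cluster meets an inner site $p$. The two neighbors of $p$ are not near each other, so the cluster lies in a pair consisting of $p$ and one neighbor. This pair has weight $L$, so the cluster is the whole pair. These pairs form a tiling of each wire. The remaining clusters meet only junctions and end sites, and pairwise near sites of these kinds lie in one star.
\end{proof}

For a triple $v$, Lemma~\ref{lem:mod} gives $\sigma(v)\equiv0\pmod L$. Since $a_X,a_Y,a_Z$ are positive and sum to $L$, either all three wires point to $v$ or none does. Let $M$ be the set of triples to which no wire points.

Suppose that an element with parameter $a$ lies in $j\le 3$ triples of $M$. Exactly $j$ wires point to it, so $(L-a)+ja\equiv0\pmod L$. As $0<L-a<L$, we have $j\ge1$, and hence $M$ covers all elements. For an element of $X$ we have $a=1$, and $L\ge3$ forces $j=1$. Therefore $|M|=n$.

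\begin{proof}[Proof of Theorem~\ref{thm:cap}]
If the matching instance has a solution, then the optimal radius is at most $1$, $1/2$ and $1/2$ in the three parts. Otherwise it exceeds $2-\eps$, $1-\eps/2$ and $3/2-\eps$, respectively. The ratios are $2-\eps$, $2-\eps$ and $3-2\eps$, and $\eps$ is arbitrary.
\end{proof}

\section{An Algorithm for Much Smaller Clusters}\label{sec:algo}

For comparison with Theorem~\ref{thm:slack}, we record what a standard packing argument gives when the clusters may be much smaller than $r$.

\begin{proposition}\label{prop}
Let $\eps>0$ and $B=(1+2/\eps)^2$. Given a planar $r$-gather instance, we can find in polynomial time a clustering of radius at most $(1+\eps)\OPT$ in which each cluster has at least $\lfloor r/B\rfloor$ points.
\end{proposition}

\begin{proof}
Assume $2\le r\le |P|$. Call a point of $P$ \emph{$\rho$-dense} if at least $r$ points of $P$ are within distance $\rho$ of it. Let $\rho$ be the smallest pairwise distance for which each point is within $\rho$ of a $\rho$-dense point. The centers of an optimal solution show that $\rho\le\OPT$.

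Let $C$ be a maximal set of $\rho$-dense points with pairwise distances greater than $\eps\rho$. Every point is within $(1+\eps)\rho$ of $C$. The disks of radius $\eps\rho/2$ around the points of $C$ are disjoint, so by comparing areas, each point is within $\rho$ of at most $B$ centers. Hence, for each $C'\subseteq C$, at least $r|C'|/B$ points are within $\rho$ of $C'$. By Hall's theorem, we can give each center $\lfloor r/B\rfloor$ points of its own within distance $\rho$. We assign each remaining point to its closest center.
\end{proof}

For example, radius $1.9\,\OPT$ is attainable with clusters of size $\lfloor r/11\rfloor$.

\section{Conclusion}

The factor $2$ for $r$-gather is optimal in the Euclidean plane for every $r\ge4$. For uniformly capacitated $k$-center and $k$-supplier, the lower bounds $2$ and $3$ of general metrics also hold in the plane, already for constant capacity.

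The case $r=2$ is easy: the optimum is the largest nearest-neighbor distance, because a graph without isolated vertices has a spanning forest of nontrivial stars. Our proof does not cover $r=3$, where the window of site $0$ is no longer too light. It also does not apply to $r$-gather with centers placed anywhere in the plane. Finally, we do not know for which fractions of $r$ between Proposition~\ref{prop} and Theorem~\ref{thm:slack} a factor below $2$ is possible, or whether the bounds of Theorem~\ref{thm:cap} are tight.

\appendix

\section{Detailed Proofs from Section~\ref{sec:gather}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:layout}]
Choose a positive rational $\xi\le\min\{\eps/6,1/100\}$, and let $R=\lceil7/\xi\rceil$.

A planar graph of maximum degree at most $4$ has a crossing-free drawing on a grid of polynomial size, with vertices at grid points and edges along grid lines, and such a drawing can be found in polynomial time~\cite{Val81,TT89}. Scale this drawing of $G$ by $4R$, and round each bend of an edge with a tangent quarter circle of radius $R$.

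Tile the plane with squares of side $4R$ centered at the scaled grid points. A square that meets the drawing contains one of three things: a straight piece of one edge, a rounded bend of one edge, or a junction with up to three axis-parallel segments leaving it. Within distance $R$ of the boundary of a square, the drawing consists of straight segments that cross the sides perpendicularly at their midpoints.

An edge is now a curve of length $\ell\ge4R$. Choose an integer $N$ with
\[
\frac{\ell}{1-\xi}\le N\le\frac{\ell}{1-\xi}+7
\]
such that $N-1$ has the prescribed residue modulo $6$. An approximation of $\ell$ suffices to find one. Put $N-1\ge20$ sites on the curve, dividing it into $N$ arcs of equal length $h=\ell/N$. Then
\[
1-\xi\ \ge\ h\ \ge\ (1-\xi)\frac{\ell}{\ell+7}\ \ge\ (1-\xi)^2\ \ge\ 1-2\xi .
\]
In particular, adjacent sites are within distance $1-\xi$.

We claim that two sites that are not near have distance at least $2-5\xi$. We may assume that their distance is less than $2$, and we distinguish three cases.
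\begin{itemize}
\item \emph{The sites lie in different squares.} Both are within distance $2$ of the boundary of their square, so they lie on the same straight piece of one edge. They are at least two arcs apart, so their distance is at least $2(1-2\xi)$.
\item \emph{The sites lie in the same square, and it contains no junction.} They lie on one curve, at arc distance $t\ge2(1-2\xi)$. Inside the square the tangent directions span at most a right angle, so their distance is at least $t/\sqrt2$. This gives $t<3$. Between the two sites, the tangent therefore turns by at most $3/R\le\xi/2$. Their distance is at least
\[
t\cos(\xi/2)\ \ge\ 2(1-2\xi)(1-\xi/2)\ \ge\ 2-5\xi .
\]
\item \emph{The sites lie in the square of a junction $v$.} If they are on the same segment, they are at least two arcs apart. Otherwise they lie on two segments that form an angle of at least $90^\circ$ at $v$. Since they are not both in the star of $v$, one of them is at least two arcs away from $v$. In both situations their distance is at least $2(1-2\xi)$.
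\end{itemize}

Finally, let $P_s$ consist of the required number of distinct rational points within $\xi/4$ of the site $s$, and let $f_{ss'}$ be a rational point within $\xi/4$ of the midpoint of $s$ and $s'$. We choose all these points distinct. The distance from $f_{ss'}$ to a point of $P_s\cup P_{s'}$ is at most $(1-\xi)/2+\xi/2=1/2$, which proves~(i). Points of sites that are not near have distance at least $2-5\xi-\xi/2>2-\eps$, which proves~(ii). There are polynomially many sites, and their positions are needed only up to a constant additive error, so the construction takes polynomial time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wire}]
Let the wire have sites $\alpha,\dots,\beta$. Any five consecutive sites have total weight at most $2r-1$. To see this, extend the formula for $w$ to a sixth position. The six positions split into two triples of weight at most $r$ each, and the sixth position has weight at least $1$.

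Suppose that two different centers lie at inner sites $p\le p'$ with $p'-p\le2$. Both clusters then lie within at most five consecutive sites of the wire, contrary to Observation~\ref{obs}. So the positions of different centers at inner sites differ by at least $3$.

A site $i$ with $\alpha+2\le i\le\beta-2$ is near only to the inner sites $i-1$, $i$ and $i+1$, so one of these contains a center. Applying this to $i=\alpha+2$ and $i=\beta-2$, the first center at an inner site has position at most $\alpha+3$, and the last has position at least $\beta-3$. If two successive centers had positions $p$ and $p'\ge p+4$, then no center would be near the site $p+2$. Successive centers are therefore exactly $3$ apart.

It follows that the centers at inner sites occupy precisely the inner sites of one residue class $c$ modulo $3$, with one center per site. If $c=0$, then a cluster is centered at site $0$. It lies in a window of weight $a+2\le r-1$, which again contradicts Observation~\ref{obs}. Hence $c\in\{1,2\}$.
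\end{proof}

\end{document}
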